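\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Gc}{\mathcal G}

\begin{document}

\title{Linear quotients from the $x$-condition by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$x$-condition, linear quotients, componentwise linear, Rees algebra}
\subjclass{Primary 13A02; Secondary 13P10, 13D02}

\begin{abstract}
Let $A$ be a standard graded algebra over a polynomial ring $S$. Herzog, Hibi
and Moradi proved that every component $A_k$ has linear quotients if the
defining ideal of $A$ satisfies the $x$-condition for a suitable product order.
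We give a short proof which uses only the definition of the initial ideal and a
linear change of coordinates in $S$. We also derive their criteria for
componentwise linearity from a single statement, valid for every monomial order.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $S=K[x_1,\ldots,x_n]$ is a standard graded polynomial ring over an
arbitrary field $K$, and $\mm=(x_1,\ldots,x_n)$. Neither having a linear
resolution nor being componentwise linear in the sense of Herzog and Hibi
\cite{HH1} passes in general from an ideal $I\subset S$ to its powers. One way
to control all powers at once is to impose the \emph{$x$-condition} on the
defining ideal $J\subset S[y_1,\ldots,y_m]$ of the Rees ring of $I$. It asks
that the minimal generators of an initial ideal of $J$ have degree at most one
in $x_1,\ldots,x_n$.

For $I$ generated in one degree, Herzog, Hibi and Zheng
\cite[Corollary 1.2]{HHZ} deduced from this condition that all $I^k$ have linear
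resolutions. If moreover $I$ is a monomial ideal and the order compares the
$y$-parts of monomials first, then all $I^k$ have linear quotients, see Herzog
and Hibi \cite[Theorem 2.5]{HH2} and Ficarra and Moradi \cite[Theorem 2.2]{FM}.
The main theorem of Herzog, Hibi and Moradi \cite[Theorem 2.3]{HHM} extends this
to the components $A_k$ of any standard graded $S$-algebra $A$, with generators
that need be neither monomials nor of the same degree. The purpose of this note
is to simplify the proof of that theorem.

The proofs in \cite{HH2}, \cite{HHM} and \cite{FM} follow a common plan. One
first shows that the standard monomials in the $y_j$ generate $A_k$. Given an
element of a colon ideal, one then finds a Gr\"obner basis element which reduces
the corresponding relation, multiplies it up to degree $k$, and rewrites its
tail in standard monomials. In the generality of \cite{HHM} the rewriting is a
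separate inductive lemma \cite[Lemma 2.2]{HHM}, and the reduction has to be
iterated by a second induction, on initial terms.

Our proof needs no rewriting and no reduction, and it does not use a Gr\"obner
basis. We keep \emph{all} monomials $w$ of degree $k$ in the $y_j$ as
generators, so that tails are already in the required form. For nonstandard $w$
the colon ideal turns out to be $S$. For standard $w$ it contains an ideal $P$
of linear forms and meets a vector space complement of $P$ in zero. Hence it is
equal to $P$.

The ingredients have precedents. The equivalence (\ref{key}) below is the
familiar description of ideals of leading coefficients, compare \cite{BGS}. For
a minimal presentation of a module it appears in
\cite[Proposition 1.3]{HHM}, where it is combined with reduced Gr\"obner bases
to give a criterion for linear quotients. That proposition is the closest
earlier argument, although it is not used there for the main theorem. The
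presentation of $I^k$ on all monomials of degree $k$ serves to bound depth in
\cite[Corollary 2.6]{HH2}. Our complements are the pieces of a Stanley
decomposition by standard monomials, as in \cite{SW}. The point of this note is
that, put together, these observations replace both inductions. None of them is
assumed in the proof.

Section~1 contains the definitions for modules and a proposition which is needed
only in Section~3. In Section~2 we prove the theorem of Herzog, Hibi and Moradi,
with the same sequence of generators as theirs, see Theorem~\ref{main}. In
Section~3 we turn to the additional hypotheses which make $A_k$ componentwise
linear. Those in \cite{HHM}, and the one of Hibi and Moradi
\cite[Theorem 1.1]{HM}, are all special cases of Theorem~\ref{cl}, which puts no
restriction on the monomial order.

\section{Graded modules and their initial modules}

Let $M$ be a finitely generated graded $S$-module with homogeneous generators
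$h_1,\ldots,h_s$, not necessarily minimal. As in \cite{HHM}, $M$ has
\emph{linear quotients} with respect to this sequence if every proper ideal
among the colon ideals $(h_1,\ldots,h_{j-1}):h_j$ is generated by a (possibly
empty) set of linear forms. The module $M$ is \emph{componentwise linear} if
each nonzero submodule $M_{\langle d\rangle}=SM_d$ has a linear resolution.

Nothing else from this section is used in Section~2. For the next proposition we
recall two standard facts.
\begin{enumerate}
\item[(A)] If $C$ is a graded submodule of a finitely generated graded free
module $F$, then $\reg F/C\leq \reg F/\ini(C)$ for every monomial order on $F$.
This is a consequence of the upper semicontinuity of graded Betti numbers
\cite[Section 8.3]{MS}.
\item[(B)] If $N$ is a finitely generated graded $S$-module with $\reg N\leq d$,
then $N_{\geq d}$ is zero or has a $d$-linear resolution \cite[Section 1]{EG}.
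\end{enumerate}

\begin{Proposition}\label{module}
Let $F$ be a graded free $S$-module with homogeneous basis $e_1,\ldots,e_r$, and
let $\prec$ be a monomial order on $F$ such that $ue_i\prec ve_j$ whenever
$\deg e_i<\deg e_j$. Let $C\subseteq F$ be a graded submodule such that
$\ini_\prec(C)$ is generated by monomials $ue_i$ with $\deg u\leq 1$. Then
$M=F/C$ is componentwise linear, and the classes of the
$e_i\notin\ini_\prec(C)$ generate $M$ minimally.
\end{Proposition}

\begin{proof}
Fix $d$. Let $F'$ be spanned by the $e_i$ of degree at most $d$, and put
$C'=C\cap F'$. An element of $F$ lies in $F'$ as soon as its initial monomial
does, so $\ini_\prec(C')=\ini_\prec(C)\cap F'$. Hence $F'/\ini_\prec(C')$ is a
direct sum of modules $(S/Q)(-a)$ with $a\leq d$ and $Q$ generated by variables.
These are resolved by Koszul complexes, so by (A) the submodule $N=F'/C'$ of $M$
has regularity at most $d$. Since $N$ is generated in degrees at most $d$ and
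$N_d=M_d$, we have $M_{\langle d\rangle}=N_{\geq d}$. Now (B) gives the first
assertion.

The monomials outside $\ini_\prec(C)$ span $M$ over $K$, so the
$e_i\notin\ini_\prec(C)$ generate $M$. Suppose that a homogeneous relation
$c\in C$ among them has a nonzero constant coefficient. The basis elements with
such a coefficient are those of largest degree occurring in $c$. Thus one of
them is $\ini_\prec(c)$, a contradiction.
\end{proof}

\section{The $x$-condition and linear quotients}

We work in the setting of \cite{HHM}. Let $A$ be a bigraded $K$-algebra, and
write $A_k=\bigoplus_iA_{(i,k)}$. Assume that $A_0=S$ and that $A$ is generated
over $S$ by elements $f_1,\ldots,f_m$ of bidegrees $(d_1,1),\ldots,(d_m,1)$,
where $d_j\geq 0$. Rees rings of graded ideals are examples. Give
$T=S[y_1,\ldots,y_m]$ the bigrading with $\deg x_i=(1,0)$ and
$\deg y_j=(d_j,1)$. The \emph{defining ideal} of $A$ is the kernel $J$ of the
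$S$-algebra map $\varphi\colon T\to A$ sending $y_j$ to $f_j$. It is bigraded,
and $J\cap S=0$.

Let $<$ be a monomial order on $T$. The monomials outside $\ini_<(J)$ are called
\emph{standard}. The \emph{$x$-degree} of a monomial is its total degree in
$x_1,\ldots,x_n$, and $J$ satisfies the \emph{$x$-condition} if $\ini_<(J)$ is
generated by monomials of $x$-degree at most one.

Below, $u,u'$ denote monomials of $S$, and $v,w$ denote monomials in the $y_j$.
Adapting a term from \cite{FM}, we call $<$ \emph{$y$-dominant} if $v<w$ implies
$u'v<uw$ whenever $u'v$ and $uw$ have the same bidegree. The product orders of
\cite[Theorem 2.3]{HHM} satisfy this implication for all monomials, so the
following statement includes that theorem.

\begin{Theorem}[Herzog--Hibi--Moradi]\label{main}
Assume that $J$ satisfies the $x$-condition for a $y$-dominant order $<$. Given
$k\geq 1$, let $w_1<\cdots<w_s$ be the standard monomials of degree $k$ in
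$y_1,\ldots,y_m$, and put $h_j=\varphi(w_j)$. Then $h_1,\ldots,h_s$ generate
$A_k$, and each ideal $(h_1,\ldots,h_{j-1}):h_j$ is generated by linear forms.
In particular, $A_k$ has linear quotients.
\end{Theorem}

\begin{proof}
Let $W$ be the set of all monomials of degree $k$ in $y_1,\ldots,y_m$, so that
$\varphi(W)$ generates $A_k$. For $w\in W$ consider the graded ideal
\[
I_w=\bigl(\varphi(v)\mid v\in W,\ v<w\bigr):\varphi(w).
\]
A form $f\in S$ lies in $I_w$ if and only if $J$ contains a bihomogeneous
polynomial $fw+\sum_{v<w}g_vv$ with $g_v\in S$. By $y$-dominance, the
bihomogeneous polynomials with initial monomial $uw$ are exactly those of this
shape with $\ini_<(f)=u$. Since $J$ is bigraded, this says that
\begin{equation}\label{key}
uw\in\ini_<(J)\quad\Longleftrightarrow\quad
u=\ini_<(f)\ \text{ for some nonzero form } f\in I_w.
\end{equation}

If $w$ is not standard, then (\ref{key}) with $u=1$ shows that $\varphi(w)$ lies
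in the submodule generated by its predecessors. Striking out such terms changes
neither the module generated nor the remaining colon ideals. Hence
$h_1,\ldots,h_s$ generate $A_k$, and $(h_1,\ldots,h_{j-1}):h_j=I_{w_j}$.

If $w$ is standard, let $Z$ be the set of variables $x_i$ for which $x_iw$ is
standard. For each $x_i\notin Z$, (\ref{key}) provides a linear form
$\ell_i\in I_w$ with initial monomial $x_i$. Let $P\subseteq I_w$ be the ideal
generated by these forms. The $\ell_i$ and the elements of $Z$ are $n$ linear
forms with distinct initial monomials. So they are a basis of $S_1$, and
\[
S=P\oplus K[Z].
\]
By the $x$-condition, a minimal generator of $\ini_<(J)$ which divides $uw$
divides either $w$ or some $x_iw$ with $x_i\mid u$. Thus $uw$ is standard for
every monomial $u\in K[Z]$, and (\ref{key}) gives $I_w\cap K[Z]=0$. Therefore
$I_w=P$.
\end{proof}

\begin{Remark}
The proof also shows that $\ini_<(I_{w_j})$ is generated by the $x_i$ with
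$x_iw_j\in\ini_<(J)$, which is \cite[Corollary 2.4]{HHM}. Indeed, this initial
ideal contains the variables outside $Z$ and no monomial of $K[Z]$.
\end{Remark}

The hypothesis on the order cannot be dropped.

\begin{Example}\label{example}
Let $n=4$, $m=2$, $d_1=d_2=0$ and $J=(x_1y_1+x_2y_2,\ x_3y_1+x_4y_2)$. For the
lexicographic order with $x_1>x_4>x_2>x_3>y_1>y_2$ the two initial monomials are
coprime. So $\ini_<(J)=(x_1y_1,x_4y_2)$, and the $x$-condition holds. A module
with linear quotients is filtered by cyclic modules defined by linear forms, so
its support is a finite union of linear subspaces. But the support of $A_1$ is
the irreducible quadric $x_1x_4-x_2x_3=0$. Hence $A_1$ does not have linear
quotients.
\end{Example}

\section{Componentwise linear powers}

Linear quotients for a nonminimal system of generators do not imply
componentwise linearity, as is pointed out in \cite{HHM}. For this reason
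several supplementary hypotheses are studied there. They can be treated
together. We keep the notation of Section~2, but now $<$ is an arbitrary
monomial order on $T$. Let $\Gc$ be the reduced Gr\"obner basis of $J$; its
elements are bihomogeneous. The \emph{weight} of the monomial
$uy_1^{b_1}\cdots y_m^{b_m}$ is $\sum_jb_jd_j$. Among monomials of a fixed
bidegree, the sum of weight and $x$-degree is constant.

\begin{Theorem}\label{cl}
Assume that $J$ satisfies the $x$-condition for $<$, and that
\begin{equation}\label{extra}
g\in\mm T\quad\text{for every $g\in\Gc$ with $\ini_<(g)\in\mm T$.}
\end{equation}
Then, for all $k\geq1$, the module $A_k$ is componentwise linear and is
minimally generated by the images of the standard monomials of degree $k$ in
$y_1,\ldots,y_m$.
\end{Theorem}

\begin{proof}
Let $\prec$ be the monomial order which compares weights first and breaks ties
by $<$. Take $g\in\Gc$. The $x$-degree of $\ini_<(g)$ is $0$ or $1$, and by
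(\ref{extra}) no monomial of $g$ has smaller $x$-degree. So none has larger
weight, and $\ini_\prec(g)=\ini_<(g)$. It follows that
$\ini_<(J)\subseteq\ini_\prec(J)$. Both ideals have the bigraded Hilbert
function of $J$, hence they are equal.

Now $A_k=F/C$, where $F=\bigoplus_{w\in W}Sw$ and $C=J\cap F$. The degree of the
basis element $w$ is its weight, and $\ini_\prec(C)=\ini_<(J)\cap F$ is
generated by monomials $uw$ with $\deg u\leq1$. Thus
Proposition~\ref{module} applies.
\end{proof}

\begin{Corollary}\label{cases}
The conclusions of Theorem~\ref{cl} hold in each of the following cases.
\begin{enumerate}
\item[(a)] $J$ satisfies the $x$-condition and $J\subseteq\mm T$.
\item[(b)] $J$ satisfies the $x$-condition, and of two monomials with the same
bidegree and different weights, the one of larger weight is the larger.
\item[(c)] The elements $f_1,\ldots,f_m$ generate $A_1$ minimally, and
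$\ini_<(J)$ is generated by quadratic monomials.
\end{enumerate}
If in addition $<$ is $y$-dominant, then each $A_k$ has linear quotients with
respect to a minimal system of generators.
\end{Corollary}

\begin{proof}
In case (a) condition (\ref{extra}) is trivial. In case (b) it holds because the
initial monomial of a bihomogeneous polynomial has the least $x$-degree among
its monomials. In case (c) no $x_ix_j$ lies in $\ini_<(J)$, since $J$ is
bigraded and $J\cap S=0$. So the $x$-condition holds. If $g\in\Gc$ has initial
monomial $x_iy_j$, then $g=\sum_lg_ly_l$ with forms $g_l\in S$ such that
$\sum_lg_lf_l=0$. Minimality forces $g_l\in\mm$ for all $l$, which gives
(\ref{extra}). The last assertion follows from Theorem~\ref{main}.
\end{proof}

Case (a) yields \cite[Propositions 2.5 and 3.4]{HHM}, because $J\subseteq\mm T$
for a minimal presentation of a symmetric algebra $\Sym(M)$. Case (b) yields
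\cite[Corollary 2.7]{HHM}. It also yields \cite[Theorem 2.1]{HHM}, because its
condition on the order is empty when $d_1=\cdots=d_m$. For product orders, case
(c) is \cite[Theorem 1.1]{HM}, which in turn extends \cite[Theorem 2.6]{HHM}.
For general orders it cannot be obtained through linear quotients, as
Example~\ref{example} shows.

\end{document}
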